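\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Exact transition matrix elements of a one-dimensional quantum dot
with any number of correlated electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunneling matrix elements between the $N$ and $N+1$ electron eigenstates
of a one-dimensional quantum dot with hard walls and contact repulsion are
derived in closed form. They are ratios of determinants of order at most
$3(N+1)/2$ in the Bethe roots. The formula holds for every electron number and
interaction strength, and for ground and excited states of any total spin. It
gives the heights of the linear conductance peaks and the rates that enter
non-linear transport. For a spin polarized dot the transition determinant
collapses to a product. At strong repulsion the formula yields a quantitative
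selection rule for all $N$.
\end{abstract}

\maketitle

A quantum dot that is weakly coupled to two leads conducts by changing its
electron number one at a time \cite{kastner}. The positions of the conductance
peaks measure many-body energies. Their heights measure the amplitudes for
adding an electron to one correlated state and arriving in another. These
amplitudes depend on two complete wave functions, and they are much harder to
calculate than the spectrum.

Jauregui, H\"ausler, Weinmann and Kramer \cite{jhwk} computed them numerically
for a quasi one-dimensional box with up to four electrons. They found that the
spatial structure of the states suppresses many transitions which the spin
selection rules \cite{whk} allow, and that it makes the peak heights unequal.
Other numerical studies also concern few electrons
\cite{pfannkuche,cavaliere}. Analytical results for a finite wire hold at low
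energies \cite{mayrhofer,frahm}, or at very strong repulsion, where charge and
spin factorize \cite{ogata,fiete}. For a contact interaction the eigenstates
are known at every coupling, on a ring \cite{gaudin,yang} and in a box
\cite{woynarovich,oelkers}. Determinant formulas for matrix elements exist on
a ring, for one reversed spin \cite{gamayun} and for models with $gl(2|1)$
symmetry \cite{hlprs1,hlprs2,fuksa}. With reflecting walls, scalar products
are known for models with a single set of Bethe roots, namely spin chains
\cite{wang,kitanine} and spinless bosons \cite{openbose}. A dot has both walls
and two coupled sets of roots, for charge and for spin. To our knowledge no
formula for its transition amplitudes has been given.

We derive such a formula here, Eq.~(\ref{main}) below. It removes the
restriction to $N\le4$ and the truncation of the basis in Ref.~\cite{jhwk}, and
it requires neither low energy nor strong coupling. Once the Bethe roots are
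known, a rate costs $O(N^3)$ operations. Two features of the model differ from
Ref.~\cite{jhwk}: the interaction is screened to a contact term, and the
electrons tunnel locally at the walls.

We put $\hbar=2m=1$ and confine $n$ electrons to $-L<x<0$, with
\begin{equation}
H_{\rm D}=-\sum_j\partial_j^2+2c\sum_{j<j'}\delta(x_j-x_{j'}),\qquad c>0 .
\end{equation}
This describes a wire of radius $r_0$ at a distance $d$ from a gate, when $d$
is small compared with the electron spacing. In that case
$c=2\ln(2d/r_0)/a_{\rm B}^*$, where $a_{\rm B}^*$ is the effective Bohr radius.
A state is fixed by its values $u(x)\in(\mathbb C^2)^{\otimes n}$ for
$x_1<\dots<x_n$, the $j$th factor carrying the spin at $x_j$. At $x_j=x_{j+1}$
the triplet part of $u$ vanishes and the singlet part obeys
$(\partial_{j+1}-\partial_j)u=cu$. We call these the contact conditions. With
$\kappa=ic$ and $\eta=\kappa/2$ we abbreviate
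\begin{gather}
P_k(z)=\prod_j(k_j^2-z^2),\qquad Q_\Lambda(z)=\prod_a(z^2-\Lambda_a^2),\qquad
\Delta(y)=\prod_{a<b}(y_b^2-y_a^2),\nonumber\\
t(z,y)=\frac1{[(z+\eta)^2-y^2][(z-\eta)^2-y^2]} .
\end{gather}
A superscript, as in $Q^{(a)}_\Lambda$, means that this factor is omitted. The
function $t$ is even in both arguments.

The eigenstates \cite{woynarovich,oelkers} are labelled by momenta
$k_1,\dots,k_n$ and spin rapidities $\Lambda_1,\dots,\Lambda_M$, $M\le n/2$,
that solve
\begin{gather}
\rho_j\equiv e^{ik_jL}Q_\Lambda(k_j-\eta)=e^{-ik_jL}Q_\Lambda(k_j+\eta),
\label{be1}\\
\gamma_a\equiv\frac{Q^{(a)}_\Lambda(\Lambda_a+\kappa)}{P_k(\Lambda_a+\eta)}
=\frac{Q^{(a)}_\Lambda(\Lambda_a-\kappa)}{P_k(\Lambda_a-\eta)} .\label{be2}
\end{gather}
We consider regular solutions. This means that the $k_j$ are positive and
distinct, the $\Lambda_a^2$ are distinct, non-zero and closed under complex
conjugation, and neither a factor in (\ref{be1}), (\ref{be2}) nor the wave
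function vanishes. The energy is $\sum_jk_j^2$ and the wave function is
\begin{gather}
u(x)=\sum_w\sgn(w)\,e^{i\sum_j(wk)_j(x_j+L)}A(wk;\Lambda),\qquad
A(k;\Lambda)=\hat A(k;\Lambda)\prod_jQ_\Lambda(k_j-\eta),\label{wave}\\
\hat A(k;\Lambda)=\sum_{n_1<\dots<n_M}\sum_\lambda
\prod_{a<b}\frac{\lambda_a^2-(\lambda_b+\kappa)^2}{\lambda_a^2-\lambda_b^2}
\prod_a\Bigg[\frac1{2\lambda_a(k_{n_a}-\lambda_a-\eta)}
\prod_{j<n_a}\frac{k_j-\lambda_a+\eta}{k_j-\lambda_a-\eta}\Bigg]
|n_1\dots n_M\rangle .\label{spin}
\end{gather}
Here $wk$ and $\lambda$ run over all signed permutations of $k$ and $\Lambda$,
$\sgn(w)$ is the determinant of $w$, and $n_1,\dots,n_M$ are the positions of
the down spins. The state has highest weight \cite{mezincescu},
$S=S_z=n/2-M$. Complex conjugation turns $A(k;\Lambda)$ into $A(-k;\Lambda)$.

We need three known properties of these vectors, which we verify in the
present normalization. The first two hold for arbitrary $k$ and $\Lambda$.
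For fixed signs of the $\lambda_a$, the sum (\ref{spin}) is a multiple of the
spin wave of Refs.~\cite{gaudin,yang}. Hence
\begin{equation}\label{exch}
A(\dots k_{j+1},k_j\dots)=Y_j(k_j-k_{j+1})A(\dots k_j,k_{j+1}\dots),\qquad
Y_j(z)=\frac{\kappa+z\,\mathsf P_j}{\kappa+z},
\end{equation}
where $\mathsf P_j$ exchanges spins $j$ and $j+1$. This is equivalent to the
contact conditions. Moreover $A$ is even in $k_1$, so that $u$ vanishes at
$x_1=-L$. Indeed, if $n_1>1$ then $k_1$ enters a term of $A$ only through
$\prod_a[k_1^2-(\lambda_a-\eta)^2]$. If $n_1=1$, the first of these factors is
replaced by $k_1+\lambda_1-\eta$ and the rest of the term is odd in
$\lambda_1$. The sum over $\pm\lambda_1$ then removes $k_1$ from that factor.

The second property is that the component with the first $M$ spins down is
Tsuchiya's determinant \cite{tsuchiya},
\begin{equation}\label{tsu}
\hat A_{\downarrow\uparrow}(k;\Lambda)=\varsigma\,
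\frac{\det_{j,a\le M}[Q_\Lambda(k_j+\eta)\,t(k_j,\Lambda_a)]}
{\Delta(k_1,\dots,k_M)\,\Delta(\Lambda)},\qquad \varsigma=(-1)^{M(M-1)/2}.
\end{equation}
Sites to the right of all down spins drop out of (\ref{spin}), so we may take
$n=M$. After multiplication by $\prod_jQ_\Lambda(k_j-\eta)$, both sides are
polynomials of degree below $2M$ in $k_M$. At the $2M$ points
$k_M=\eta+\lambda$, $\lambda=\pm\Lambda_a$, each side reduces to
$Q^{(a)}_\Lambda(\lambda+\kappa)\prod_{j<M}[k_j^2-(\lambda-\eta)^2]$ times its
counterpart for $M-1$. Induction gives (\ref{tsu}).

The third property is mirror symmetry (cf.\ Proposition 3.5 of
Ref.~\cite{kitanine}). If (\ref{be2}) holds, and $\mathsf M$ reverses the order
of the spins, then
\begin{equation}\label{mirror}
A(k_1,\dots,k_n;\Lambda)=R\;\mathsf M\hat A(-k_n,\dots,-k_1;\Lambda),\qquad
R=\prod_aP_k(\lambda_a-\eta)\prod_{a<b}
\frac{\lambda_a+\lambda_b+\kappa}{\lambda_a+\lambda_b-\kappa}.
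\end{equation}
To see this, replace $\lambda$ by $-\lambda$ in the reflected sum. The ratio of
corresponding terms is then $R$, and (\ref{be2}) says exactly that $R$ does not
depend on the signs of the $\lambda_a$. Multiplying the values for $\lambda$
and $-\lambda$ gives $|R|=\prod_j|\rho_j|$. By (\ref{mirror}), $\hat A$ is even
in $k_n$. Together with (\ref{be1}) this makes $u$ vanish at $x_n=0$ and gives
it a definite parity.

A high barrier at the wall couples a lead to the slope
$\partial_x\psi_\sigma(0)$ of the electron field \cite{bardeen}. Let the initial
state $|{\rm i}\rangle$ have $N$ momenta $q$ and $M'$ rapidities $\mu$. Let the
final state $|{\rm f}\rangle$ have $N+1$ momenta $k$ and $M$ rapidities
$\Lambda$. Spin conservation requires either $M'=M$ with $\sigma=\uparrow$, or
$M'=M-1$ with $\sigma=\downarrow$. For normalized highest weight states we
define
\begin{equation}
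\Gamma_{\rm f,i}=|\langle{\rm i}|\partial_x\psi_\sigma(0)|{\rm f}\rangle|^2 .
\end{equation}
By parity the other wall gives the same value. Clebsch--Gordan coefficients
give the rates between all Zeeman levels. In particular, the spin averaged
probability $\mathcal M_{\rm f,i}$ used in Ref.~\cite{jhwk} is
$\Gamma_{\rm f,i}(S_{\rm i}+1)/(2S_{\rm i}+1)$ for $M'=M$ and
$\Gamma_{\rm f,i}/2$ for $M'=M-1$.

Our result is the following. For any two regular solutions with
$Q_\Lambda(q_l\pm\eta)\ne0$, a condition that always holds for real $\Lambda$,
\begin{equation}\label{main}
\boxed{\;\Gamma_{\rm f,i}=\frac{\Delta(k)^2}{\Delta(q)^2}\,
\frac{|\det D|^2}{\mathcal N(k,\Lambda)\,\mathcal N(q,\mu)}
\prod_{j=1}^{N+1}4k_j^2\;}
\end{equation}
The matrix $D$ has order $N+M$. For $l,m\le N$ and $a,b\le M$ its entries are
\begin{equation}\label{D}
\begin{aligned}
D_{l,m}&=\delta_{lm}\,P^{(l)}_q(q_l)\,\frac{F(q_l)}{P_k(q_l)}, &
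D_{l,N+b}&=t_b(q_l),\\
D_{N+a,m}&=2\kappa q_m\,\tilde\rho_m\gamma_a\,t(q_m,\Lambda_a),\qquad &
D_{N+a,N+b}&=X_{ab}\equiv
\frac{T_b(\Lambda_a)}{P_q(\Lambda_a+\eta)P_q(\Lambda_a-\eta)} .
\end{aligned}
\end{equation}
Here $\gamma_a$ belongs to the final state,
$\tilde\rho_m=e^{iq_mL}Q_\mu(q_m-\eta)$ belongs to the initial state, and
\begin{equation}\label{FT}
F(z)=\sum_\pm\pm\,e^{\mp izL}Q_\Lambda(z\pm\eta),\qquad
T_b(y)=\frac1{2\kappa y}\sum_\pm\pm\,P_q(y\mp\eta)\,Q_\mu(y\pm\kappa)\,
t_b(y\pm\eta).
\end{equation}
We have put $t_b(z)=t(z,\mu_b)$ for $b\le M'$, and $t_M(z)=1$ if $M'=M-1$. By
the Bethe equations $F/P_k$ is entire and $T_b$ is a polynomial, so the two
states may have roots in common. The norms have the form familiar from Gaudin
and Korepin \cite{korepin},
\begin{equation}\label{norm}
\mathcal N(k,\Lambda)=\Bigg|\frac{\det\mathcal G}{\prod_a4c\Lambda_a^2}
\prod_{a<b}[(\Lambda_a-\Lambda_b)^2+c^2][(\Lambda_a+\Lambda_b)^2+c^2]\Bigg| .
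\end{equation}
With $\theta_\nu(x)=\nu c/(x^2+\nu^2c^2/4)$ and
$\theta^\pm_\nu(x,y)=\theta_\nu(x-y)\pm\theta_\nu(x+y)$, the symmetric matrix
$\mathcal G$ is
\begin{gather}
\mathcal G_{j,j'}=\delta_{jj'}\Big[2L+\sum_a\theta_1^+(k_j,\Lambda_a)\Big],
\qquad \mathcal G_{j,n+a}=\theta_1^-(k_j,\Lambda_a),\nonumber\\
\mathcal G_{n+a,n+a}=\sum_j\theta_1^+(\Lambda_a,k_j)
-\sum_{b\ne a}\theta_2^+(\Lambda_a,\Lambda_b),\qquad
\mathcal G_{n+a,n+b}=\theta_2^-(\Lambda_a,\Lambda_b)\quad(a\ne b).
\end{gather}

The derivation has five steps. We treat $n=N+1$ together with $n=N$, where the
matrix element is replaced by the plain overlap, since the latter gives the
norm. An overall $\pm$ denotes a sign that depends only on $n,N,M,M'$.

In the first step we reduce the integral over the box to a rational function.
A \emph{family} $\alpha$ assigns a spin vector to each ordering of
$k_1,\dots,k_N$ in accordance with (\ref{exch}). A \emph{dual family} $\beta$
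assigns row vectors to the orderings of $q$, with
$\beta(\dots q_{l+1},q_l\dots)=\beta(\dots q_l,q_{l+1}\dots)Y_l(q_{l+1}-q_l)$.
Because of the Yang--Baxter equation and $Y_l(z)Y_l(-z)=1$, a family is fixed
by an arbitrary value at one ordering. For $k=q$ the contraction $\beta\alpha$
is the same in all orderings. Define
\begin{equation}\label{Z}
Z(\alpha,\beta)=\sum_{\pi,\pi'\in S_N}
\frac{\sgn(\pi)\sgn(\pi')\;\beta(q_{\pi'})\,\alpha(k_\pi)}
{\prod_{r=1}^N\sum_{j\le r}(k_{\pi(j)}-q_{\pi'(j)})} .
\end{equation}
For ${\rm Im}(k_j-q_l)<0$, the quantity $i^{-N}e^{i\xi\sum_j(k_j-q_j)}Z$ is the
integral over $-\infty<x_1<\dots<x_N<\xi$ of the product of
$\sum_{\pi'}\sgn(\pi')e^{-iq_{\pi'}\cdot x}\beta(q_{\pi'})$ and
$\sum_\pi\sgn(\pi)e^{ik_\pi\cdot x}\alpha(k_\pi)$. Both factors obey the contact
conditions. Differentiation with respect to $\xi$ expresses
$\sum_j(k_j-q_j)Z$ as an integral over the face $x_N=\xi$. Green's identity
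does the same for $\sum_j(k_j^2-q_j^2)Z$. On that face, for fixed last spin and
last momentum, each factor is of the same type with $N-1$ electrons. For
$N\ge2$ the two multipliers are coprime polynomials in $q$. By induction,
$Z\prod_{j,l}(k_j-q_l)$ is therefore a polynomial in $q$ whenever $\beta$ is.

Now apply Green's identity in $-L<x_1<\dots<x_N<\xi$ to two functions of the
form (\ref{wave}), with generic $q$. They vanish at $x_1=-L$. The same induction
shows that their overlap is a combination of exponentials of $\xi$, each of
which contains all $2N$ momenta. In a direct integration, every term that uses
a lower limit lacks some $q_l$ in its dependence on $\xi$. Such terms must
cancel, and only the sums (\ref{Z}) remain.

For the final state we use
$\hat u=u/\prod_j\rho_j=\sum_w\sgn(w)e^{i(wk)\cdot x}\hat A(wk;\Lambda)$, where
(\ref{be1}) has entered. If the last spin is up, $\hat A(k_1,\dots,k_{N+1})$
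reduces to $\hat A(k_1,\dots,k_N)$. That component of $\partial_{N+1}\hat u$ at
the wall is thus $\sum_j(-1)^{N+1-j}2ik_j\,\hat u_{k\setminus k_j}$. For the
initial state we use (\ref{wave}), whose conjugate has the dual family
$\beta(q)=A(-q;\mu)^{\rm T}$. If $M'=M-1$ we take
$\beta(q)=[S^-A(-q;\mu)]^{\rm T}$ instead, because
$\langle{\rm i}|S^+\partial_x\psi_\uparrow|{\rm f}\rangle
=-\langle{\rm i}|\partial_x\psi_\downarrow|{\rm f}\rangle$. Up to a phase, the
unnormalized matrix element or overlap is
\begin{equation}\label{I}
I=\sum_{s_l=\pm1}\prod_l s_le^{-is_lq_lL}\;\mathcal Z\big(\beta(sq)\big).
\end{equation}
For $n=N$ we have put
$\mathcal Z(\beta)=\sum_{s}\prod_js_j\,Z(\hat A(sk;\Lambda),\beta)$. For $n=N+1$
this expression is formed with $k_j$ omitted and summed over $j$ with weights
$(-1)^{N+1-j}2k_j$.

In the second step we evaluate $Z$ on a basis, which is a form of the
factorizing basis of Ref.~\cite{maillet}. For a set $K$ of $M$ indices with
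complement $\bar K$, let $\beta_K$ be the dual family that equals
$\langle\downarrow^M\uparrow^{N-M}|$ in the ordering $(q_K,q_{\bar K})$. Any
other ordering is reached by moving momenta of $K$ to the right across momenta
of $\bar K$, each pair crossing at most once. Write
$h(x,y)=(x-y+\kappa)/(x-y)$ and $h_K=\prod_{m\in\bar K,\,l\in K}h(q_m,q_l)$. Then
\begin{equation}\label{dual}
\beta_{K'}(q_{\bar K},q_K)\,|\!\uparrow^{N-M}\downarrow^M\rangle
=\delta_{KK'}/h_K .
\end{equation}
For $K'=K$ every crossing must exchange the two spins, which gives $1/h_K$. For
$K'\ne K$, observe that the first $r$ sites always hold at least as many down
spins as momenta of $K'$, since a crossing lowers the second number by one and
the first by at most one. The first $N-M$ sites then cannot all be up. By
(\ref{dual}) the $\beta_K$ form a basis of the dual families with $M$ down
spins.

Relabel the momenta so that $K=\{1,\dots,M\}$. For every family $\alpha$,
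\begin{equation}\label{ZK}
h_KZ(\alpha,\beta_K)=\sum_{|J|=M}\sgn(J)\,
\alpha_{\downarrow\uparrow}(k_J,k_{\bar J})\,
\det_{J\times K}\frac1{k_j-q_l}\;\det_{\bar J\times\bar K}\frac1{k_j-q_m}
\prod_{j\in J,\,m\in\bar K}h(q_m,k_j),
\end{equation}
where $\sgn(J)$ is the sign of the permutation $(J,\bar J)$. For $M=0$ this is
the overlap of two Slater determinants. For $M>0$ we regard the left side as a
function of $q_1$. The family $\beta_K\prod_{m,l}(q_m-q_l+\kappa)$ is a
polynomial of degree at most $N-M$ in $q_1$. Its sum (\ref{Z}) vanishes at
$q_1=q_m$, $m\in\bar K$, because $Y_l(0)=1$ makes the terms cancel in pairs. By
the first step, $h_KZ$ therefore has only simple poles at $q_1=k_j$, and it
decays as $q_1\to\infty$. The pole at $k_j$ comes from the orderings that begin
with $k_j$ and $q_1$, for which
$\beta_K=\langle\downarrow|\otimes\beta_{K\setminus1}$. Its contribution is
$(-1)^{j-1}(k_j-q_1)^{-1}\prod_{m\in\bar K}h(q_m,k_j)$ times the left side of
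(\ref{ZK}) for $N-1$ and $M-1$, with the first spin of $\alpha$ down. Iterating
this partial fraction expansion gives (\ref{ZK}), since
$\alpha_{\downarrow\uparrow}$ is symmetric within $J$ and within $\bar J$.

In the third step we sum over the reflections of the final momenta. Insert
(\ref{tsu}) into (\ref{ZK}). For $j\notin J$ the sign $s_j$ occurs only in the
second determinant, and $\sum_ss/(sk_j-q_m)=2k_j/(k_j^2-q_m^2)$. For $n=N+1$
the sum over the omitted momentum borders this determinant by a column $2k_j$.
In both cases Cauchy's formula gives
\[
\pm\,\Delta(k_{\bar J})\,\Delta(q_{\bar K})\prod_{j\in\bar J}2k_j\Big/
\prod_{j\in\bar J,\,m\in\bar K}(k_j^2-q_m^2),
\]
where $\bar J$ is now the complement of $J$ in $\{1,\dots,n\}$. We introduce
\[
C=\Delta(k)\prod_{j=1}^n2k_j,\qquad
H^+_B(y)=\prod_{m\in B}[(q_m+\eta)^2-y^2],\qquad
H^-(y)=\prod_{m=1}^N[(q_m-\eta)^2-y^2],
\]
and use the identities
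\[
\sgn(J)\frac{\Delta(k_{\bar J})}{\Delta(k_J)}\prod_{j\in\bar J}2k_j
=\frac{\pm C}{\prod_{j\in J}P_k'(k_j)},\qquad
\prod_{m\in\bar K}(q_m^2-z^2)\,h(q_m,z)=H^+_{\bar K}(z-\eta).
\]
What remains is a Cauchy--Binet sum over $M$-element subsets of the $2n$ zeros
of $P_k$. Subsets that contain both $k_j$ and $-k_j$ may be included, since $t$
is even and they contribute nothing. Thus
\begin{equation}\label{CB}
h_K\mathcal Z(\beta_K)=\frac{\pm C\,\Delta(q_{\bar K})\det E}
{\Delta(\Lambda)\prod_{m\in\bar K}P_k(q_m)},\qquad
E_{al}=-\sum_{z=\pm k_j}
\frac{Q_\Lambda(z+\eta)\,t(z,\Lambda_a)\,H^+_{\bar K}(z-\eta)}{P_k'(z)\,(z-q_l)} .
\end{equation}
The last sum consists of residues of a rational function that decays at least
as $z^{-5}$. Its other poles are $z=q_l$ and $z=\eta\pm\Lambda_a$. The latter
two combine by (\ref{be2}), and we obtain
\begin{equation}\label{E}
E_{al}=\frac{Q_\Lambda(q_l+\eta)\,t(q_l,\Lambda_a)\,H^+_{\bar K}(q_l-\eta)}
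{P_k(q_l)}-\frac{\gamma_aH^+_{\bar K}(\Lambda_a)}{(q_l-\eta)^2-\Lambda_a^2}.
\end{equation}

The dependence on $K$ can now be removed. We do so by letting shifted momenta
play the role of spin rapidities, as they do in the ring formula of
Ref.~\cite{hlprs1}. For arbitrary $y_1,\dots,y_M$ let $V(y)=\Delta(y)A(q;y)$.
By (\ref{tsu}),
\begin{equation}\label{V}
\beta_KV(y)=\varsigma\,\frac{\det[r_l(y_a)]}{\Delta(q_K)},\qquad
r_l(y)=H^-(y)\,H^+_K(y)\,t(q_l,y).
\end{equation}
The polynomial $r_l$ vanishes at $y=q_m-\eta$ for all $m\ne l$. Define linear
functionals, independent of $K$, by
\begin{equation}\label{W}
\mathcal L_a\phi=\phi(\Lambda_a)+\sum_{m=1}^NW_{am}\,\phi(q_m-\eta),\qquad
W_{am}=\frac{-\gamma_a\,P_q(\Lambda_a+\eta)P_q(\Lambda_a-\eta)\,P_k(q_m)}
{[(q_m-\eta)^2-\Lambda_a^2]\,Q_\Lambda(q_m+\eta)\,
P^{(m)}_q(q_m)\,P^{(m)}_q(q_m-\kappa)} .
\end{equation}
We have $H^-(y)H^+_K(y)H^+_{\bar K}(y)=P_q(y+\eta)P_q(y-\eta)$ and
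$r_l(q_l-\eta)H^+_{\bar K}(q_l-\eta)=P^{(l)}_q(q_l)P^{(l)}_q(q_l-\kappa)$.
Hence (\ref{E}) can be written as
\[
E_{al}=\frac{Q_\Lambda(q_l+\eta)\,H^+_{\bar K}(q_l-\eta)}
{P_k(q_l)\,H^-(\Lambda_a)\,H^+_K(\Lambda_a)}\;\mathcal L_ar_l .
\]
The row and column factors are collected with the help of
$\prod_aH^+_K(\Lambda_a)=\prod_{l\in K}Q_\Lambda(q_l+\eta)$, the analogous
identity for $H^-$, and
$\Delta(q_{\bar K})\prod_{l\in K}H^+_{\bar K}(q_l-\eta)
=h_K\Delta(q)/\Delta(q_K)$. Comparison of (\ref{CB}) with (\ref{V}) then gives
\begin{equation}\label{key}
\mathcal Z(\beta)=\frac{\pm C\,\Delta(q)}
{\Delta(\Lambda)\prod_{l=1}^NP_k(q_l)\,Q_\Lambda(q_l-\eta)}\;
\mathcal L_1\cdots\mathcal L_M\,\big[\beta V(y)\big]
\end{equation}
for $\beta=\beta_K$, where $\mathcal L_a$ acts on $y_a$. Both sides change by
the same sign when the $q_l$ are relabelled. Equation (\ref{key}) therefore
holds for every $K$, and by linearity for every $\beta$.

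So far $q$ was generic. For the $\beta$ of the initial state and any $\mu$, the
product $\beta V$ is symmetric in $q$ and even in $q_1$, hence even in every
$q_l$. In the sum (\ref{I}), a term of (\ref{key}) without a factor $W_{al}$
thus acquires the entire function $F(q_l)/P_k(q_l)$. In the other terms
$P_k(q_l)$ cancels against $W_{al}$. The resulting expression for $I$ extends by
continuity in $q$, at fixed $\mu$, to all the solutions under consideration,
even if some $q_l$ equals some $k_j$.

In the fourth step we use the equations (\ref{be2}) of the initial state. They
imply
\begin{equation}\label{slav}
\beta V(y)=\pm\,\tilde R\,\frac{\det[T_b(y_a)]}{\Delta(\mu)},
\end{equation}
where $\tilde R$ is the constant in (\ref{mirror}) for $(q,\mu)$. For $M'=M$
this is the open chain form \cite{wang,kitanine} of Slavnov's formula
\cite{slavnov}. The following argument covers both values of $M'$. By
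(\ref{V}) and (\ref{FT}), both sides are antisymmetric polynomials in the
$y_a^2$, of degree at most $N+M-2<2N$ in each. It suffices to compare them when
each $y_a^2$ is one of the $2N$ distinct numbers $(\pm q_m-\eta)^2$. From
(\ref{FT}),
\begin{equation}\label{Tq}
T_b(\pm q_m-\eta)=P_q^{(m)}(\pm q_m-\kappa)\,Q_\mu(\pm q_m+\eta)\,t_b(q_m).
\end{equation}
If both signs occur for one $m$, the right side of (\ref{slav}) has two
proportional rows. The left side vanishes too, since the determinant in
(\ref{V}) has a zero row for $m\notin K$ and two proportional rows for
$m\in K$. Both sides are symmetric and even in the $q_l$, so only
$y_a=q_a-\eta$ remains to be checked.

At this point $\beta_{K'}V=0$ unless $K'=K=\{1,\dots,M\}$, and
$\beta_KV=\varsigma\prod_lr_l(q_l-\eta)/\Delta(q_K)$. By (\ref{dual}),
(\ref{mirror}) and (\ref{tsu}), the coefficient of $\beta_K$ in $\beta$ is
\[
\pm\,h_K\tilde R\,\frac{\det[Q_\mu(q_l+\eta)\,t_b(q_l)]}{\Delta(q_K)\,\Delta(\mu)} .
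\]
For $M'=M-1$ we have used that $\mathsf M$ commutes with $S^-$, and have let an
additional rapidity $\mu_M$ tend to infinity in (\ref{tsu}). In that limit
$\mu_M^2\hat A\to-S^-\hat A$ by (\ref{spin}), and the last column becomes
$t_M=1$. Finally
$h_K\prod_lr_l(q_l-\eta)=\varsigma\,\Delta(q_K)^2\prod_lP_q^{(l)}(q_l-\kappa)$.
Together with (\ref{Tq}) this proves (\ref{slav}).

In the fifth step we sum over the reflections of the initial momenta. By
(\ref{slav}), the last factor of (\ref{key}) is proportional to
$\det[\mathcal L_aT_b]$. We extract $P_q(\Lambda_a+\eta)P_q(\Lambda_a-\eta)$
from row $a$. The product of these factors is
$\prod_lQ_\Lambda(q_l+\eta)Q_\Lambda(q_l-\eta)$. By (\ref{W}) and (\ref{Tq}) the
remaining matrix is a Schur complement. With
$\prod_lP_q^{(l)}(q_l)=\pm\Delta(q)^2$ we find
\begin{equation}
\mathcal Z(\beta)=\frac{\pm C\tilde R}{\Delta(q)\Delta(\Lambda)\Delta(\mu)}
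\det\begin{pmatrix}
\delta_{lm}\,Q_\Lambda(q_m+\eta)\,P^{(m)}_q(q_m)/P_k(q_m) & t_b(q_l)\\[4pt]
\gamma_a\,Q_\mu(q_m+\eta)/[(q_m-\eta)^2-\Lambda_a^2] & X_{ab}
\end{pmatrix}.
\end{equation}
The sign of $q_m$ affects column $m$ only, so the sum (\ref{I}) can be done
column by column. In the upper block it replaces $Q_\Lambda(q_m+\eta)$ by
$F(q_m)$. In the lower block we use (\ref{be1}) for the initial state and obtain
$2\kappa q_m\tilde\rho_m\gamma_at(q_m,\Lambda_a)$. These are the entries of $D$,
and therefore
\begin{equation}\label{Ifinal}
|I|=\left|\frac{C\,\tilde R\,\det D}{\Delta(q)\Delta(\Lambda)\Delta(\mu)}\right| .
\end{equation}

For the norm take $n=N$ and $(q,\mu)=(k,\Lambda)$, so that
$|I|=|R|\,\|\hat u\|^2$. Differentiation gives
$F'(k_l)=-i\rho_l\mathcal G_{l,l}$, and
$\theta_1^-(k_l,\Lambda_a)=4ck_l\Lambda_at(k_l,\Lambda_a)$ by definition.
Equations (\ref{FT}) and (\ref{be2}) give
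$X_{ab}=\gamma_a\mathcal G_{N+a,N+b}/(4c\Lambda_a\Lambda_b)$, directly for
$a\ne b$ and by l'H\^opital's rule for $a=b$. Hence
\[
D={\rm diag}\Big(\frac1{k_l},\frac{\gamma_a}{\Lambda_a}\Big)\;\mathcal G\;
{\rm diag}\Big(\frac{i\rho_m}2,\frac1{4c\Lambda_b}\Big).
\]
Equation (\ref{mirror}) with $\lambda=-\Lambda$ shows that $R\prod_a\gamma_a$ is,
up to a sign, the product over pairs in (\ref{norm}). Thus
$\|\hat u\|^2=\mathcal N(k,\Lambda)/|\Delta(\Lambda)|^2$, with the integral taken
over the ordered sector. For $n=N+1$ we divide the square of (\ref{Ifinal}) by
this expression and by the squared norm
$|\tilde R|^2\mathcal N(q,\mu)/|\Delta(\mu)|^2$ of the initial state. The
factorials from antisymmetrization cancel, and (\ref{main}) follows.

We turn to the consequences for transport. In lowest order in the tunneling,
each rate in the master equation of Ref.~\cite{jhwk} is $\mathcal M_{\rm f,i}$
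times a lead constant and a Fermi factor. The ground states have spin $0$ or
$1/2$ \cite{liebmattis}. Let $k_{\rm B}T$ lie between the level widths and the
excitation energies, and let $\nu_{\rm L/R}\Gamma_{\rm f,i}$ be the tunneling
rates between the two ground states. The linear conductance
\cite{beenakker} then depends on the Boltzmann factor $z$ of the doublet through
$2z/[(1+z)(1+2z)]$. Its maximum is
\begin{equation}
G_{\rm max}=(6-4\sqrt2)\,\frac{e^2}{k_{\rm B}T}\,
\frac{\nu_{\rm L}\nu_{\rm R}}{\nu_{\rm L}+\nu_{\rm R}}\;\Gamma_{\rm f,i}.
\end{equation}
The sequence of peak heights is therefore given by (\ref{main}).

Transitions out of a fully polarized state are of special interest for the
spin blockade \cite{whk}. If the polarization is kept, (\ref{main}) reduces to
the free value $2k^2/L$, where $k$ is the added momentum. If one spin is
reversed, we have $M'=0$, $M=1$ and $F(q_l)=2\kappa q_l\tilde\rho_l$. The
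residues of $P_k(z)t(z,\Lambda)/P_q(z)$, as a function of $z^2$, add up to $-1$.
The Schur complement in $D$ is therefore $-\gamma=-1/P_k(\Lambda+\eta)$, and
\begin{equation}\label{pol}
\Gamma_{\rm f,i}=\frac{\Delta(k)^2\Delta(q)^2\prod_j4k_j^2\,\prod_l4c^2q_l^2}
{(2L)^N\,\mathcal N(k,\Lambda)\,|P_k(\Lambda+\eta)|^2\prod_{j,l}(k_j^2-q_l^2)^2}.
\end{equation}
No factor vanishes. At finite $c$ none of these transitions is strictly
forbidden, whatever the charge excitation.

At strong repulsion the strengths form a hierarchy. Let $c\to\infty$ at fixed
$N$ and $L$, with the momenta of each state tending to distinct multiples of
$\pi/L$. Let $\Lambda/c$ and $\mu/c$ tend to regular solutions of (\ref{be2}) at
zero momenta and $c=1$, with non-zero Gaudin determinants. These describe
states of open Heisenberg chains \cite{oelkers}, with energies
$\epsilon_{\rm f}=\lim\sum_ac^2/(\Lambda_a^2+c^2/4)$ and, likewise,
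$\epsilon_{\rm i}$. In the limit, let $q^-$ be the $p$ initial momenta that are
absent from the final state, and $k^+$ the $p+1$ final momenta that are absent
from the initial state. Then
\begin{equation}\label{strong}
\Gamma_{\rm f,i}=\frac{2\Omega}L
\left[\frac{2(\epsilon_{\rm f}-\epsilon_{\rm i})}{cL}\right]^{2p}
\left[\frac{\Delta(k^+)\Delta(q^-)\prod k^+\prod q^-}
{\prod[(k^+)^2-(q^-)^2]}\right]^2+o(c^{-2p}),\qquad
\Omega=\frac{|Q_\Lambda(\eta)|^{2N}\,|\det X|^2}
{\mathcal N_{\rm s}(\Lambda)\,\mathcal N_{\rm s}(\mu)} .
\end{equation}
Here $\Omega$ is evaluated with the limiting rapidities at $k=q=0$ and $c=1$, and
$\mathcal N_{\rm s}$ is (\ref{norm}) with only the spin block of $\mathcal G$.

To obtain (\ref{strong}), expand
$F(z)=-2iQ_\Lambda(\eta)\{\sin[z(L+\epsilon_{\rm f}/c)]+o(1/c)\}$. The same
expansion for the initial state shows that $q_l(L+\epsilon_{\rm i}/c)$ is a
multiple of $\pi$ up to $o(1/c)$. Divide the first $N$ columns of $D$ by
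$Q_\Lambda(\eta)$. For a momentum common to both states,
$|F(q_l)/(k_j^2-q_l^2)|$ is then replaced by $L/q_l$. For one of the $q^-$,
$|F(q_l)|$ is replaced by $2q_l|\epsilon_{\rm f}-\epsilon_{\rm i}|/c$. Rescale
the last $M$ rows and columns by powers of $c$ so that the two right blocks are
of order one. The lower left block is then $O(c^{-5})$ and drops out. Similarly
$\det\mathcal G$ factorizes into $(2L)^n$ and its spin block. The common momenta
cancel between the Vandermonde products and $\prod_lP_k(q_l)$, which leaves
(\ref{strong}).

Equation (\ref{strong}) makes the spatial selection rule of Ref.~\cite{jhwk}
quantitative for this model at every $N$. Each electron that must change its
charge level costs the square of the change in Heisenberg energy, divided by
$(cL)^2$. For $p=0$ we recover the known factorization of charge and spin
\cite{ogata}, with the spin factor given as a determinant. Table~\ref{tab} lists
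some values. For a given initial state and final spin they add up to the
Clebsch--Gordan weight $C_{\rm f,i}$ of Ref.~\cite{jhwk}, as completeness of the
spin states requires. This is an independent check of (\ref{main}). The last
line, which involves complex rapidities, is the counterpart of the entry $0.01$
that Ref.~\cite{jhwk} traced to a cancellation between configurations. Here it is
weaker than the ground state transition by the factor $7-4\sqrt3\approx0.07$.

In summary, we have expressed the tunneling matrix elements of a
one-dimensional dot with contact repulsion by determinants, for any electron
number and coupling strength. The result fixes the linear peak heights and the
rates of non-linear transport in terms of the Bethe roots of the two states. It
gives a product formula for polarized dots and an explicit hierarchy of
transition strengths at strong repulsion. The derivation covers regular Bethe
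states and does not address their completeness. It does not extend to an
unscreened Coulomb tail, for which numerical methods are still needed.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N\to N+1$ & $(S_{\rm i},\epsilon_{\rm i})$ & $(S_{\rm f},\epsilon_{\rm f})$ &
$\Omega$ & $\mathcal M_{\rm f,i}/(2k^2/L)$ & $C_{\rm f,i}$\\ \hline
$2\to3$ & $(0,2)$ & $(1/2,3)$ & $3/4$ & $3/4$ & $1$\\
 & $(0,2)$ & $(1/2,1)$ & $1/4$ & $1/4$ & $1$\\
 & $(1,0)$ & $(1/2,3)$ & $1/6$ & $1/12$ & $1/3$\\
 & $(1,0)$ & $(1/2,1)$ & $1/2$ & $1/4$ & $1/3$\\
 & $(1,0)$ & $(3/2,0)$ & $1$ & $2/3$ & $2/3$\\ \hline
$3\to4$ & $(1/2,3)$ & $(0,3+\sqrt3)$ & $(2+\sqrt3)/8$ & $(2+\sqrt3)/16$ & $1/4$\\
 & $(1/2,3)$ & $(0,3-\sqrt3)$ & $(2-\sqrt3)/8$ & $(2-\sqrt3)/16$ & $1/4$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Values of (\ref{strong}) for $p=0$, with $k$ the added
momentum. Within a multiplet, larger $\epsilon$ means lower energy. For one
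rapidity, $\epsilon=1/(\Lambda^2+1/4)$. The four-electron singlets have
$\Lambda_1^2+\Lambda_2^2=1/2$ and
$(\Lambda_1^2+1/4)(\Lambda_2^2+1/4)=1/\epsilon_{\rm f}$. Rapidities are in units
of $c$.}
\end{table}

\begin{thebibliography}{99}
\bibitem{kastner} M. A. Kastner, Rev. Mod. Phys. {\bf 64}, 849 (1992).
\bibitem{jhwk} K. Jauregui, W. H\"ausler, D. Weinmann, and B. Kramer,
Phys. Rev. B {\bf 53}, R1713 (1996); arXiv:cond-mat/9512081.
\bibitem{whk} D. Weinmann, W. H\"ausler, and B. Kramer,
Phys. Rev. Lett. {\bf 74}, 984 (1995).
\bibitem{pfannkuche} D. Pfannkuche and S. E. Ulloa,
Phys. Rev. Lett. {\bf 74}, 1194 (1995).
\bibitem{cavaliere} F. Cavaliere, U. De Giovannini, M. Sassetti, and B. Kramer,
New J. Phys. {\bf 11}, 123004 (2009); arXiv:0911.2200.
\bibitem{mayrhofer} L. Mayrhofer and M. Grifoni, arXiv:cond-mat/0612286.
\bibitem{frahm} G. Bed\"urftig and H. Frahm, arXiv:cond-mat/9905275.
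\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).
\bibitem{fiete} G. A. Fiete, J. Qian, Y. Tserkovnyak, and B. I. Halperin,
Phys. Rev. B {\bf 72}, 045315 (2005); arXiv:cond-mat/0501684.
\bibitem{gaudin} M. Gaudin, Phys. Lett. A {\bf 24}, 55 (1967).
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. {\bf 19}, 1312 (1967).
\bibitem{woynarovich} F. Woynarovich, Phys. Lett. A {\bf 108}, 401 (1985).
\bibitem{oelkers} N. Oelkers, M. T. Batchelor, M. Bortz, and X.-W. Guan,
J. Phys. A {\bf 39}, 1073 (2006); arXiv:cond-mat/0511694.
\bibitem{gamayun} O. Gamayun, A. G. Pronko, and M. B. Zvonarev,
Nucl. Phys. B {\bf 892}, 83 (2015); arXiv:1410.1502.
\bibitem{hlprs1} A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, and
N. A. Slavnov, J. Phys. A {\bf 50}, 034004 (2017); arXiv:1606.03573.
\bibitem{hlprs2} A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy, and
N. A. Slavnov, Nucl. Phys. B {\bf 911}, 902 (2016); arXiv:1607.04978.
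\bibitem{fuksa} J. Fuksa and N. A. Slavnov, arXiv:1701.05866.
\bibitem{wang} Y.-S. Wang, Nucl. Phys. B {\bf 622}, 633 (2002).
\bibitem{kitanine} N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli,
N. A. Slavnov, and V. Terras, J. Stat. Mech. P10009 (2007); arXiv:0707.1995.
\bibitem{openbose} {\it On-shell Bethe Ansatz scalar products in open quantum
particle models and hyperoctahedral Hall--Littlewood polynomials},
arXiv:2612.35938.
\bibitem{mezincescu} L. Mezincescu and R. I. Nepomechie,
Mod. Phys. Lett. A {\bf 6}, 2497 (1991).
\bibitem{tsuchiya} O. Tsuchiya, J. Math. Phys. {\bf 39}, 5946 (1998).
\bibitem{bardeen} J. Bardeen, Phys. Rev. Lett. {\bf 6}, 57 (1961).
\bibitem{korepin} M. Gaudin, {\it La fonction d'onde de Bethe} (Masson, Paris,
1983); V. E. Korepin, Commun. Math. Phys. {\bf 86}, 391 (1982).
\bibitem{maillet} J. M. Maillet and J. Sanchez de Santos, arXiv:q-alg/9612012.
\bibitem{slavnov} N. A. Slavnov, Theor. Math. Phys. {\bf 79}, 502 (1989).
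\bibitem{liebmattis} E. Lieb and D. Mattis, Phys. Rev. {\bf 125}, 164 (1962).
\bibitem{beenakker} L. I. Glazman and K. A. Matveev, JETP Lett. {\bf 48}, 445
(1988); C. W. J. Beenakker, Phys. Rev. B {\bf 44}, 1646 (1991).
\end{thebibliography}

\end{document}
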